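# A short proof of the Noether–Lefschetz theorem with base locus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brevik and Nollet computed the class group of a very general surface in $\mathbb P^3$ containing a fixed, possibly non-reduced, subscheme. We give a short proof that uses no degeneration to a reducible surface, no vanishing cycles and no description of the singularities. The main step compares the diagonal with the cycle $\sum D_i\times D_i$, where the $D_i$ are the Galois conjugates of a divisor. The proof also replaces their two alternative hypotheses by a single weaker one, which is necessary and sufficient.

## 1. Introduction

We work over $\mathbb C$. *General* means outside a proper Zariski closed subset, and *very general* means outside countably many such subsets. We write $\mathfrak m_p$ for the ideal sheaf of a point $p$.

**Theorem.** *Let $Z\subset\mathbb P^3$ be a closed subscheme of dimension $\le1$, with embedding dimension $\le2$ at all but finitely many points. Let $W_1,\dots,W_r$ be the supports of its curve components. Let $d\ge4$, and suppose that $\mathcal I_Z(d-1)$ is globally generated.*

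*Then a general $S\in|H^0(\mathcal I_Z(d))|$ is normal, and $\mathcal O_S(1),W_1,\dots,W_r$ are linearly independent in $\operatorname{Cl}S$. They generate $\operatorname{Cl}S$ for very general $S$ if and only if*
$$
\mathcal I_Z\not\subset\mathfrak m_p^{\,d-1}\quad\text{for every }p\in\mathbb P^3. \tag{$*$}
$$

The main theorem of Brevik and Nollet [BN1, Theorem 1.1] asserts normality and free generation when, in place of $(*)$, one of the following holds:

1. $Z$ is reduced of embedding dimension at most two;
2. $H^0(\mathcal I_Z(d-2))\ne0$.

Each implies $(*)$. At every point, $\mathcal I_Z$ has a local section vanishing to order $\le1$ in case (1), and to order $\le d-2$ in case (2). So the Theorem contains their result in full.

Condition $(*)$ is strictly weaker. For example, take $d=4$ and let $Z$ be the six edges of a tetrahedron, with ideal $(xyz,xyw,xzw,yzw)$. Then $(*)$ holds, but (1) and (2) fail.

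### Previous results

The case $Z=\varnothing$ is the Noether–Lefschetz theorem. Lopez [Lo] treated smooth connected curves $Z$, using the degeneration method of Griffiths and Harris [GH].

The only earlier proof of the full Brevik–Nollet theorem that I know is the original one, which extends this method. It determines the moving singularities of $S$, resolves them in families and separates the exceptional curves on an étale cover. It then computes the Picard group of a reducible limit surface, using a finiteness theorem of Ravindra and Srinivas [RS1] and monodromy results of Lopez. Finally, it resolves the singularities created by ramified base change.

Other methods give parts of the statement, in more general ambient spaces.

- Di Gennaro and Franco [DF] use monodromy and vanishing cycles when the general $S$ is smooth.
- Brevik and Nollet [BN2] deduce from [RS1] that the classes are independent and that the quotient by them is finitely generated.
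- Ravindra and Srinivas [RS2] prove a Noether–Lefschetz theorem for normal threefolds whose adjoint sheaf is globally generated. This hypothesis fails on the blow-up of $Z$ already when $Z$ is a point [BN2].
- Ji [Ji] removes that hypothesis, up to torsion, for the $m$-th power of a very ample bundle with $m=4$ or $m\ge6$.

### What is new

The new points are the sharp condition $(*)$ and the argument of §3. That argument replaces the entire degeneration and is indifferent to the singularities of $S$.

It draws on two known ideas. Voisin [Vo] exploits the fact that the fibre square of a universal hypersurface is a bundle away from the diagonal. Bloch and Srinivas [BS] test decompositions of the diagonal against holomorphic forms. The argument is also analogous to second-moment proofs of irreducibility of monodromy, as in [Ka].

The two supporting steps use classical methods. Section 4 proves directly the small case of the quasi-projective Lefschetz theorem [GM] that we need. Section 5 uses the classical argument on surfaces whose irregularity equals their sectional genus. No result of [BN1] and no Noether–Lefschetz or Lefschetz hyperplane theorem is assumed.

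### Standard tools

Besides resolution of singularities, Serre duality and the Hodge index theorem, we use the following.

**(T1) Bertini.** If $M$ is a smooth irreducible variety and $M\to\mathbb P^N$ has image of dimension $\ge2$, the preimage of a general hyperplane is smooth and irreducible [Jo, Theorem 6.3].

**(T2) Chow groups.** Over any field, a vector bundle over an open subset of affine space has $CH^2=0$. A cycle that is rationally trivial on an open set is rationally equivalent to a cycle on the complement [Fu, §§1.8–1.9].

**(T3) Topology.** A morphism of complex varieties is a topological fibre bundle over a dense Zariski open subset of the target [Ve, Corollary 5.1]. Finite covering spaces of varieties are algebraic. If $A$ is a proper closed subset of a smooth variety $M$, then $H_1(M\setminus A)\to H_1(M)$ is onto. Its kernel is generated by meridians, one for each irreducible component of $A$ of codimension one.

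**(T4) Albanese.** A smooth projective surface with $p_g=0$ and $q\ge1$ maps with connected fibres onto a smooth curve of genus $q$ [Be, V.15 and V.18].

## 2. Reduction to three propositions

Put $V_e=H^0(\mathcal I_Z(e))$ and $V=V_d$.

**Normality.** Let $e\ge d-1$. A general member of $|V_e|$ is smooth off $Z$, by Bertini. On each $W_i$ choose a point where $Z$ has embedding dimension $\le2$. By global generation, a general member is smooth at these points too. It therefore has only finitely many singular points. Being a hypersurface, it is normal, and hence irreducible.

**A smooth model.** Choose a birational morphism $\pi\colon X\to\mathbb P^3$, with $X$ smooth and projective, that is an isomorphism off $Z$ and makes $\mathcal I_Z\mathcal O_X=\mathcal O_X(-E)$ invertible. Let $H=\pi^*\mathcal O(1)$.

For $e\ge d-1$, the space $V_e$ gives a base point free subsystem of $|eH-E|$. Its general member is smooth and has no component in $E$. It is thus the strict transform of the corresponding surface in $\mathbb P^3$. Write $Y\subset X$ for the strict transform of a general $S\in|V|$, and $\phi\colon X\to\mathbb P^N$ for the morphism given by $V$.

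**An open part.** Fix a plane $P$ that contains no $W_i$ and meets some normal member of $|V|$ in a smooth curve. Then $S\cap P$ is smooth and irreducible for general $S$. Put
$$
U=\mathbb P^3\setminus(P\cup Z)\subset\mathbb A^3,\qquad S^\circ=S\cap U,\qquad B=Y\setminus S^\circ ,
$$
where we also regard $U$ as an open subset of $X$. The curves in $S\setminus S^\circ$ are $S\cap P,W_1,\dots,W_r$. They give the usual exact sequence
$$
\mathcal O(S^\circ)^*\xrightarrow{\ \operatorname{div}\ }\mathbb Z^{r+1}\longrightarrow\operatorname{Cl}S\longrightarrow\operatorname{Pic}S^\circ\longrightarrow0. \tag{2.1}
$$

We will use the following property:
$$
\text{two distinct points of }U\text{ impose independent conditions on }V. \tag{2.2}
$$
To see it, take a form in $V_{d-1}$ vanishing at neither point and multiply it by linear forms. In particular, $\phi$ is injective on $U$.

**Proposition 1.** *If $S$ is very general and $p_g(Y)>0$, the curves in $B$ span $\operatorname{NS}(Y)\otimes\mathbb Q$.*

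**Proposition 2.** *If $S$ is general, then $H_1(S^\circ,\mathbb Z)=0$.*

**Proposition 3.** *If $(*)$ holds and $S$ is general, then $p_g(Y)>0$.*

**Proof of the Theorem, apart from the necessity of $(*)$.** Proposition 2 has three consequences.

- The order of a unit $u\in\mathcal O(S^\circ)^*$ along a curve of $S\setminus S^\circ$ is the integral of $du/(2\pi iu)$ over a loop in $S^\circ$. It is therefore zero. By (2.1), the $r+1$ classes are independent.
- The group $\operatorname{Pic}S^\circ$ is torsion-free, since a line bundle of prime order would define a nontrivial cyclic covering space.
- By (T3), $b_1(Y)=0$. Hence $\operatorname{Pic}Y=\operatorname{NS}(Y)$.

Now assume $(*)$ and let $S$ be very general. The group $\operatorname{Pic}S^\circ$ is the quotient of $\operatorname{Pic}Y=\operatorname{NS}(Y)$ by the curves in $B$. It is torsion by Propositions 1 and 3, so it is zero. Then (2.1) gives $\mathbb Z^{r+1}\cong\operatorname{Cl}S$. ∎

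The necessity of $(*)$ is not needed for the Brevik–Nollet theorem. It is proved in §6.

## 3. The diagonal: proof of Proposition 1

Let $k\subset\mathbb C$ be a countable field over which $Z$, $P$, $X$ and $\pi$ are defined. Let $F_0,\dots,F_N$ be a basis of $V$ defined over $k$. A very general $S$ has an equation $\sum t_iF_i$ whose coefficients $t_i\in\mathbb C$ are algebraically independent over $k$.

Put $K=k(t_0,\dots,t_N)\subset\mathbb C$. Then $S^\circ$, $Y$ and $B$ are defined over $K$. Moreover, $S^\circ_K$ is the generic fibre of the family parametrized by the affine space $V_k$.

**Step 1.** *Every $2$-dimensional cycle $\Gamma$ on $Y\times Y$ defined over $K$ is rationally equivalent to $a\Delta+\Gamma'$, where $a\in\mathbb Z$, $\Delta$ is the diagonal, and $\Gamma'$ is supported on $(B\times Y)\cup(Y\times B)$.*

Consider the $k$-variety
$$
I=\{(x,y,F)\in U\times U\times V:\ x\ne y,\ F(x)=F(y)=0\}.
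$$
By (2.2), it is a vector bundle over an open subset of $\mathbb A^6_k$. So $CH^2(I)=0$ by (T2).

The generic fibre of $I\to V_k$ is $(S^\circ_K\times S^\circ_K)\setminus\Delta$. Every cycle on this fibre is the restriction of its closure in $I$, so the fibre also has $CH^2=0$. Its complement in $Y_K\times Y_K$ is the union of $\Delta$, $B_K\times Y_K$ and $Y_K\times B_K$. Step 1 now follows from (T2).

**Step 2.** *A divisor $D$ on $Y$ orthogonal to all curves in $B$ is numerically trivial.*

The components of the Hilbert scheme of $Y$ are defined over the algebraic closure $\overline K\subset\mathbb C$, and each has a $\overline K$-point. So, without changing its cohomology class, we may assume that $D$ is defined over $\overline K$.

Let $D=D_1,\dots,D_m$ be its Galois conjugates over $K$. The cycle
$$
\Gamma=\sum_{i=1}^m D_i\times D_i
$$
is Galois invariant, hence defined over $K$. Write $\Gamma\sim a\Delta+\Gamma'$ as in Step 1.

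Let $\alpha,\beta\in H^2(Y,\mathbb C)$ be orthogonal to all curves in $B$. They restrict to zero in $H^2(B,\mathbb C)$, so $\mathrm{pr}_1^*\alpha\cup\mathrm{pr}_2^*\beta$ has integral zero over $\Gamma'$. Integrating it over $\Gamma$ gives
$$
\sum_{i=1}^m(\alpha\cdot D_i)(\beta\cdot D_i)=a\,(\alpha\cdot\beta). \tag{3.1}
$$

We apply (3.1) twice. First take $\alpha=[\omega]$ and $\beta=[\overline\omega]$, where $\omega\ne0$ is a holomorphic $2$-form on $Y$. These classes are orthogonal to every curve, while $\int_Y\omega\wedge\overline\omega>0$. Hence $a=0$.

Next take $\alpha=\beta=[D]$. Then $\sum_i(D\cdot D_i)^2=0$, and in particular $D^2=0$. The class $H|_Y$ is represented by the pullback of $P$, which is supported in $B$. So $D\cdot H=0$, while $(H|_Y)^2=d>0$. By the Hodge index theorem, $D$ is numerically trivial. This proves Step 2.

The intersection form on $\operatorname{NS}(Y)\otimes\mathbb Q$ is nondegenerate. By Step 2, the span of the curves in $B$ has zero orthogonal complement, so it is the whole space. ∎

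## 4. First homology: proof of Proposition 2

Let $S=\{F=0\}$ be general. By (T3), the surfaces $S^\circ$ form a topological fibre bundle over a Zariski neighbourhood of $[F]$ in $|V|$. Also, the hyperplane $F=0$ of $\mathbb P^N$ meets $\phi(X\setminus U)$ in dimension $\le1$.

Since $H_1(S^\circ,\mathbb Z)$ is finitely generated, it suffices to prove $H_1(S^\circ,\mathbb Z/\ell)=0$ for each prime $\ell$. Fix $\ell$, and use coefficients $\mathbb Z/\ell$ in this section. Choose a general $G\in V$. Then $C=S^\circ\cap\{G=0\}$ is a smooth irreducible curve, and the linear space $\Lambda=\{F=G=0\}\subset\mathbb P^N$ meets $\phi(X\setminus U)$ in a finite set.

**(a) The map $H_1(C)\to H_1(S^\circ)$ is onto.** Each of the finitely many nonzero classes in $H^1(S^\circ)$ defines a connected cyclic cover of $S^\circ$. By (T1) applied to that cover, the preimage of $C$ is connected. Thus $H^1(S^\circ)\to H^1(C)$ is injective, which is dual to (a).

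**(b) Every member of the pencil spanned by $F$ and $G$ is irreducible in $U$.** Let $R\subset U$ be a component of a member, and let $\overline R$ be its closure in $X$. Then $\phi(\overline R)$ is a projective surface in a hyperplane containing $\Lambda$. It therefore meets $\Lambda$ in infinitely many points. Only finitely many of these lie in $\phi(X\setminus U)$, so $R\cap C$ is infinite and $R\supset C$. But every member is smooth along $C$, because $dF$ and $dG$ are independent there. So there is only one component.

Now let $f\colon M\to\mathbb P^1$ be the total space of the pencil, that is, the blow-up of $U$ along $C$. It is smooth and contains $C\times\mathbb P^1$. Its open subset $U\setminus C$ has complement of codimension $\ge2$ in $\mathbb A^3$. Hence $H_1(M)=0$ by (T3). A point $c\in C$ gives a section $\sigma(t)=(c,t)$ of $f$.

Choose a Zariski open set $\Omega\subsetneq\mathbb P^1$ containing $[F]$ over which $f$ is a fibre bundle. The monodromy acts trivially on $H_1(S^\circ)$, by (a) and because $C\times\Omega$ is a constant subfamily. Since $H_2(\Omega)=0$, the homology sequence of the bundle is
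$$
0\longrightarrow H_1(S^\circ)\longrightarrow H_1(f^{-1}\Omega)\xrightarrow{\ f_*\ }H_1(\Omega)\longrightarrow0 .
$$

By (b) and (T3), the middle group is generated by one meridian for each removed fibre. These meridians can be taken inside the section, which meets every fibre transversally at a smooth point. So $\sigma_*\colon H_1(\Omega)\to H_1(f^{-1}\Omega)$ is onto. As $f_*\sigma_*$ is the identity, $f_*$ is injective. Hence $H_1(S^\circ)=0$. ∎

## 5. A holomorphic 2-form: proof of Proposition 3

For smooth $S$ the proposition is immediate from $K_S=\mathcal O_S(d-4)$. To cover all cases, we suppose that $p_g(Y)=0$ and show that $(*)$ fails.

**Step 1.** *A general $T\in|V_{d-1}|$ is a cone.*

By §2, $T$ is normal and its strict transform $\widetilde T\subset X$ is smooth. Since $Y\sim\widetilde T+H$, adjunction gives exact sequences
$$
H^0(K_X)\to H^0(K_X+Y)\to H^0(K_Y),
$$
$$
H^0(K_X+Y)\to H^0(K_{\widetilde T}+H)\to H^1(K_X+H).
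$$
Here $H^0(K_X)=0$, because $X$ is rational. Since $R\pi_*\mathcal O_X=\mathcal O_{\mathbb P^3}$, the last group is dual to $H^2(X,-H)=H^2(\mathbb P^3,\mathcal O(-1))=0$. So $p_g(Y)=0$ forces
$$
H^0(K_{\widetilde T}+H)=0 .
$$
In particular, $p_g(\widetilde T)=0$.

Since $T$ is normal, $\widetilde T\to T$ is an isomorphism outside finitely many points of $T$. A general plane section of $T$ thus gives a curve $Q\in|H|$ on $\widetilde T$, isomorphic to a smooth plane curve of degree $d-1$. Its genus is $g=\binom{d-2}{2}\ge1$. By adjunction and the vanishing above, $H^0(K_Q)$ injects into $H^1(K_{\widetilde T})$. Therefore $q:=q(\widetilde T)\ge g$.

If $d=4$, then $T$ is an irrational cubic surface. Smooth cubics and irreducible cubics with a double point are rational. So $T$ has a triple point and is a cone.

Let $d\ge5$, so that $g\ge3$. By (T4), $\widetilde T$ is fibred over a curve of genus $q$. Let $\Phi$ be a general fibre and put $n=Q\cdot\Phi$. Then $n>0$, because $\pi$ does not contract $\Phi$. The Riemann–Hurwitz formula for $Q$ gives
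$$
2g-2\ge n(2q-2)\ge n(2g-2).
$$
So $n=1$, and $\pi(\Phi)$ is a line.

A line in the smooth locus of $T$ has self-intersection $3-d<0$, so its strict transform also has negative self-intersection. But $\Phi^2=0$. Hence each of the lines $\pi(\Phi)$ meets the finite set $\operatorname{Sing}T$. Infinitely many of them pass through one point, so the irreducible surface $T$ is a cone.

**Step 2.** *The vertex does not depend on $T$.*

The vertex $p(G)$ of the normal cone $T=\{G=0\}$ is its only singular point. It therefore depends rationally on $G\in V_{d-1}$. Fix a general $G$ and any $G'\in V_{d-1}$, and use affine coordinates near $p=p(G)$. Let $\partial$ be either the identity or a first partial derivative. For small $s$,
$$
(\partial G+s\,\partial G')\bigl(p(G+sG')\bigr)=0 .
$$

Differentiate at $s=0$. Since $G$ vanishes to order $d-1\ge3$ at $p$, we get $\partial G'(p)=0$. By global generation, $\mathcal I_Z\subset\mathfrak m_p^2$. So $p$ is one of the finitely many points where $Z$ has embedding dimension three. Hence $p(G)$ is constant.

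It follows that the general element of $V_{d-1}$, and thus every element, vanishes to order $d-1$ at $p$. So $\mathcal I_Z\subset\mathfrak m_p^{d-1}$, and $(*)$ fails. ∎

This completes the proof of the Brevik–Nollet theorem.

## 6. Condition $(*)$ is necessary

Suppose that $\mathcal I_Z\subset\mathfrak m_p^{d-1}$. Choose coordinates $(x:y:z:w)$ with $p=(0:0:0:1)$. Then $V_{d-1}\subset\mathbb C[x,y,z]$, and the $W_i$ are lines through $p$.

The ideal generated by $V_{d-1}$ in $\mathbb C[x,y,z,w]$ is saturated, since $w$ is a nonzerodivisor modulo it. So a general $S$ has equation $wf+g=0$, with general $f\in V_{d-1}$ and $g\in\langle x,y,z\rangle V_{d-1}$. The plane curve $A=\{f=0\}\subset\mathbb P^2$ is smooth, because the cone over it is normal.

Since $\dim Z\le1$, there is an $f'\in V_{d-1}$ not proportional to $f$. The linear series cut on $A$ by the forms $g$ contains $\langle x,y,z\rangle f'$, so its moving part has degree at least $d-1$. By Bertini, a general $g$ has at least $d-1$ distinct zeros on $A$ besides the $r$ points corresponding to the $W_i$. Thus $S\cap\{f=0\}$ is a union of at least $r+d-1$ lines.

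Projection from $p$ identifies the complement of these lines in $S$ with $\mathbb P^2\setminus A$, whose only units are constants. The lines are therefore independent in $\operatorname{Cl}S$. Hence $\operatorname{Cl}S$ has rank at least $r+d-1>r+1$, and $\mathcal O_S(1),W_1,\dots,W_r$ cannot generate it. ∎
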